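\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{amssymb,amsthm,geometry,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\T}{\mathbb T}
\newcommand{\Prob}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\cT}{\mathcal T}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cF}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\osc}{osc}

\begin{document}
\title[Limit laws for the freezing time of the FEP]{Limit laws for the freezing time of the Facilitated Exclusion Process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the limit distribution of the time at which the Facilitated Exclusion Process on a ring of $N$ sites freezes. Starting from a Bernoulli product measure of density $\rho<1/2$, this time is asymptotic to $4\log^3N/(27\pi^2I^2)$, where $I=-\log(4\rho(1-\rho))$, and has Gumbel fluctuations of order $\log^2N$. At density $1/2-N^{-\alpha}$, we obtain a limit law for every $\alpha\in(0,1)$. The leading order is $N^2\log N$ for $\alpha\ge1/2$, and an explicit multiple of $N^{4\alpha}\log^3N$ for $\alpha<1/2$, with a change of mechanism at $\alpha=1/4$. These times were previously known up to constant factors in the first setting, and up to factors $N^{\pm\eps}$ in the second. The proofs rest on an exact identity that reduces every subcritical density to the critical one, and on an optimal stopping problem for an integrated Brownian bridge.
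\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Facilitated Exclusion Process (FEP) is a lattice gas in which a particle jumps only when pushed by a neighbor. It goes back to \cite{RPSV}, and is one of the simplest conservative systems with an absorbing phase transition. On a ring of $N$ sites, it is diffusive above density $1/2$. At or below this density, all particles end up isolated and the dynamics stops. This article is concerned with the distribution of the time $\cT$ at which it does so.

Polylogarithmic bounds on the duration of the transient regime, for product initial measures, were first obtained in \cite{BESS20,BES21} through a zero-range representation. Erignoux and Massouli\'e \cite{EM24} introduced another representation, the SSEP with traps (SWT), and proved that from the worst initial configuration the transience time has a cutoff at $N^2\log N/(4\pi^2)$. The sharpest results for random subcritical initial states are those of Blondel, Erignoux, Kim and Lee \cite{BEKL26}. They show that, with high probability,
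\[
C_{\rm LB}(\rho)\log^3N<\cT<C_{\rm UB}(\rho)\log^3N
\]
at fixed density $\rho<1/2$, and that $N^{2\wedge4\alpha-\eps}<\cT<N^{2\wedge4\alpha+\eps}$ at density $1/2-N^{-\alpha}$. Higher dimensions are studied in \cite{KLS26}. For the related parking model, where the walkers are independent, the subcritical tail of the parking time is known up to constants in the exponent \cite{DLS,BP26}.

We replace both estimates of \cite{BEKL26} by limit theorems. At fixed density, Theorem \ref{thm:sub} gives the leading constant, the $\log^2N\log\log N$ correction and the Gumbel fluctuations. Close to criticality, Theorem \ref{thm:near} gives a non-degenerate limit law for each $\alpha\in(0,1)$. Besides the transition at $\alpha=1/2$ found in \cite{BEKL26}, it shows a second one at $\alpha=1/4$.

The mechanism is as follows. A stretch of $2m$ sites is exactly half filled with probability about $e^{-Im}$. Such a stretch holds about $\sqrt m$ pairs of adjacent particles after a diffusive time, and each pair survives until time $t$ with probability about $e^{-\pi^2t/m^2}$. The competition between the two costs is the one in the classical trapping problem \cite{DV79}. For $\alpha<1/4$, the last stretch to freeze is shorter than the longest one, and is slow because one pair survives exceptionally long. For $\alpha>1/4$, the optimal length is no longer available on the ring, and the freezing time is set by the longest stretches.

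Two results make this precise. The first, Theorem \ref{thm:dec}, says that $\cT$ is distributed \emph{exactly} as a maximum of independent freezing times of critical rings, whose sizes form an explicit random partition. It is a time-dependent refinement of the product formulas for the final configuration in \cite{AGLS23,Var25}, and has the form of Spitzer's identity \cite{Spi56}. The second, Theorem \ref{thm:crit}, gives the tail of the critical freezing time with relative error $o(1)$ at all times. Its proof compares the SWT with an optimal stopping problem. A comparison of this kind is made for the parking odometer by Bou-Rabee and Panagiotis \cite{BP26}. Here we need it under exclusion and beyond the diffusive time scale.

Section \ref{sec:model} contains the definitions and statements. The decomposition into critical rings is proved in Section \ref{sec:dec}. Sections \ref{sec:stop} and \ref{sec:crit} treat the critical ring, and Section \ref{sec:main} combines the two parts. The appendix contains the estimates on absorbed random walks.

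\section{Model and results}\label{sec:model}

\subsection{The model}
A configuration is an element $\eta\in\{0,1\}^{\T_N}$, where $\T_N=\mathbb Z/N\mathbb Z$. The FEP is the Markov process in which each of the moves
\[
110\to101,\qquad 011\to101
\]
occurs at rate $1$ on any three consecutive sites. A configuration is \emph{frozen} if no two particles are adjacent, and the \emph{freezing time} $\cT$ is the hitting time of the frozen configurations. It is almost surely finite if the number $K$ of particles is at most $N/2$, and it then coincides with the transience time of \cite{BEKL26}.

We write $\Prob_{\nu_\rho}$ for the law of the process started from the Bernoulli product measure of density $\rho$, and $\Prob_{N,K}$ when it starts from the uniform measure on configurations with $K$ particles. In the latter case we set
\[
d:=N-2K,\qquad I:=-\log\big(1-d^2/N^2\big).
\]
The letters $c,C$ denote positive constants that may change from line to line, $\Rightarrow$ is convergence in law, and $\cG$ is a standard Gumbel variable: $\Prob(\cG\le x)=\exp(-e^{-x})$.

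\subsection{The limiting variables}
Let $B$ be a standard Brownian bridge on $[0,1]$, and let $f$ be the function on $\mathbb R/\mathbb Z$ with mean zero and derivative $f'=-\sqrt2\,(B-\int_0^1B)$. Equivalently,
\begin{equation}\label{eq:fourier}
f(x)=\frac1{2\pi^2}\sum_{k\ge1}\frac{Z_k\cos2\pi kx+Z_k'\sin2\pi kx}{k^2},
\end{equation}
with independent standard Gaussians $Z_k,Z_k'$. Let $a$ be the point where $f$ is minimal. Given $f$, let $Y$ be a Brownian motion with generator $\partial_x^2$ started at $0$, and define
\begin{equation}\label{eq:V}
V(s,x):=\inf_{\sigma\le s}E\big[f(x+Y_\sigma)\big]-f(a),\qquad
W_s:=4\pi e^{\pi^2s}\int_0^1\sin(\pi x)V(s,a+x)\,dx .
\end{equation}
The infimum is over stopping times, and $E$ acts on $Y$ only. By Lemma \ref{lem:W} below, $a$ is unique and $W_s$ decreases to a limit $W$, which is almost surely positive and has finite mean. We put
\[
A:=\E W\in(0,\infty),\qquad H(y):=\E\big[1-e^{-yW}\big].
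\]
The function $H$ is concave and increasing, $H(y)\le Ay$, $H(y)\sim Ay$ as $y\to0$, and $H(\infty)=1$.

For $\kappa>0$, consider the process of first passage times of a standard Brownian motion at the levels in $[0,\kappa]$, conditioned to equal $1$ at level $\kappa$. We denote its largest jump by $J_\kappa\in(0,1)$.

\subsection{Limit law for the subcritical freezing time}

\begin{thm}\label{thm:sub}
Let $\rho\in(0,1/2)$ and $I=-\log(4\rho(1-\rho))$. Under $\Prob_{\nu_\rho}$,
\[
\Big(\frac{27\pi^2I^2}4\,\cT\Big)^{1/3}-\log N+\frac12\log\log N-\log\frac{(1-2\rho)A}2\ \Rightarrow\ \cG .
\]
In particular, $\cT/\log^3N\to4/(27\pi^2I^2)$ in probability.
\end{thm}

\begin{rem}
As $\rho\uparrow1/2$, the leading constant is asymptotic to $(1/2-\rho)^{-4}/(108\pi^2)$. In comparison, the constant $C_{\rm LB}$ of \cite{BEKL26} stays bounded, and $C_{\rm UB}$ carries an additional squared logarithm. We have no closed form for the numerical constant $A$. It does not depend on $\rho$, and enters $\cT$ only at order $\log^2N$.
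\end{rem}

\subsection{Limit laws close to criticality}
As in \cite{BEKL26}, take $K=\lfloor N/2-N^{1-\alpha}\rfloor$ with $\alpha\in(0,1)$. Then $d\sim2N^{1-\alpha}$ and $I\sim4N^{-2\alpha}$.

\begin{thm}\label{thm:near}
The following holds under $\Prob_{N,K}$.
\begin{enumerate}
\item Let $\alpha\le1/4$. Put $A_\alpha=A$ if $\alpha<1/4$, and $A_{1/4}=A/2$. Then
\[
\Big(\frac{27\pi^2I^2}4\,\cT\Big)^{1/3}-\log d+\frac12\log\log d-\log\frac{A_\alpha}2\ \Rightarrow\ \cG .
\]
\item Let $1/4<\alpha<1/2$. Put $\beta=\frac{1-2\alpha}{2\alpha}\in(0,1)$ and $D=\log(d^2/N)$, and define $\mathcal M\ge1$ by $2\pi^2\cT=\mathcal M^2\log\mathcal M$. Then
\[
I\mathcal M-D+\frac32\log D-\log\frac{\Gamma(1-\beta)\,\E[W^\beta]}{2\sqrt\pi}\ \Rightarrow\ \cG .
\]
\item If $\alpha=1/2$, then $8\pi^2\cT/(N^2\log N)\Rightarrow J_2^2$.
\item If $\alpha>1/2$, then, with $W$ and $\cG$ independent,
\[
\frac{4\pi^2\cT}{N^2}-\frac12\log\frac N2\ \Rightarrow\ \log W+\cG .
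\]
\end{enumerate}
\end{thm}

Keeping only the leading terms gives the following.

\begin{cor}
The ratio of $\cT$ to
\[
\begin{cases}
\frac{(1-\alpha)^3}{108\pi^2}\,N^{4\alpha}\log^3N&\text{if }0<\alpha\le1/4,\\[3pt]
\frac{\alpha(1-2\alpha)^2}{16\pi^2}\,N^{4\alpha}\log^3N&\text{if }1/4\le\alpha<1/2,\\[3pt]
\frac1{8\pi^2}\,N^2\log N&\text{if }1/2<\alpha<1
\end{cases}
\]
tends to $1$ in probability.
\end{cor}

\subsection{The critical ring}
Let $\tau_n$ have the law of $\cT$ under $\Prob_{2n,n}$, so that $\tau_1=0$, and set
\[
p_n(t):=\Prob(\tau_n>t),\qquad\lambda_n:=4\sin^2\frac\pi{2n}=\frac{\pi^2}{n^2}+O(n^{-4}).
\]

\begin{thm}\label{thm:crit}
As $n\to\infty$, uniformly in $t\ge0$,
\[
p_n(t)=(1+o(1))\,H\big(\sqrt n\,e^{-\lambda_nt}\big).
\]
In particular, $\lambda_n\tau_n-\frac12\log n\Rightarrow\log W+\cG$, with $W$ and $\cG$ independent. Moreover, $p_n(t)\le C\sqrt n\,e^{-\lambda_nt}$ for all $n$ and $t$.
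\end{thm}

\begin{rem}
A typical critical configuration thus freezes in half the worst-case time found in \cite{EM24}. The form $K=\lfloor N/2-N^{1-\alpha}\rfloor$ is used only to make the final formulas explicit: Theorem \ref{thm:dec} holds for every $K<N/2$, and Propositions \ref{prop:poisson} and \ref{prop:largest} cover all orders of magnitude of $d$ when $K/N$ is bounded below. We do not treat the supercritical phase.
\end{rem}

\section{Decomposition into critical rings}\label{sec:dec}

\subsection{An exact identity}
Throughout this section, $K<N/2$. Write $[z^k]$ for the coefficient of $z^k$, and set
\begin{equation}\label{eq:cm}
c_m:=\frac1m\binom{2m-1}m\sim\frac{4^m}{2\sqrt\pi\,m^{3/2}},\qquad
Z_d(k):=[z^k]\exp\Big(d\sum_{m\ge1}c_mz^m\Big).
\end{equation}
Let $\Pi$ be the random partition of the integer $K$ that has $k_m$ parts of size $m$, for each $m\ge1$, with probability $Z_d(K)^{-1}\prod_m(dc_m)^{k_m}/k_m!$.

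\begin{thm}\label{thm:dec}
We have $Z_d(K)=\frac dN\binom NK$. Given $\Pi$, attach to each part $m$ an independent copy of $\tau_m$. Then the maximum of these variables has the law of $\cT$ under $\Prob_{N,K}$.
\end{thm}

\begin{proof}
We use the zero-range representation of \cite{BESS20}. The $N-K$ empty sites cut the particles into $N-K$ piles, possibly empty, arranged on a ring. A pile with at least two particles sends one particle to each neighboring pile at rate $1$, and the system is frozen when no such pile is left. If the piles are numbered from a uniformly chosen empty site, the initial state is uniform among the $\binom{N-1}K$ possible ones.

Call an empty pile a \emph{vacancy}. A vacancy at time $t$ has been one since time $0$. We compare the ring with the same dynamics on segments, where a jump off either end is called an \emph{exit}. Fix a nonempty set of initial vacancies on the ring. Until one of them is filled, the arcs between them evolve as independent segments, and the first filling is the first exit from one of these segments. Define:
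\begin{itemize}
\item $b_j(t)$, the sum over all configurations of $j$ particles on a segment of $j$ piles, of the probability that there is no exit before $t$ and every pile has size one at time $t$; we set $b_0=1$;
\item $e_m(dt)$, for $m\ge2$, the sum over all configurations of $m$ particles on a segment of $m-1$ piles, of the probability that the first exit occurs in $dt$ and the segment has no vacancy just before.
\end{itemize}
Consider the formal series
\[
F(z,t):=\sum_{j\ge0}b_j(t)z^j,\qquad\Xi(z,t):=\sum_{m\ge1}c_m\Prob(\tau_m\le t)z^m .
\]
A frozen state has exactly $d$ vacancies. Marking one of them, and summing over its position and the lengths of the $d$ arcs, gives
\begin{equation}\label{eq:blocks}
d\binom{N-1}K\Prob_{N,K}(\cT\le t)=(N-K)\,[z^K]F(z,t)^d .
\end{equation}

On the critical ring with $m\ge2$ piles, the last jump fills the only remaining vacancy. Summing over its position, we get $\binom{2m-1}m\Prob(\tau_m\in dt)=m\,e_m(dt)$ for $t>0$. In other words, $e_m(dt)=c_m\Prob(\tau_m\in dt)$.

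Next take $j+1$ piles and $j$ particles, so that $d=1$. By \eqref{eq:blocks}, $\binom{2j}j\Prob_{2j+1,j}(\cT\le t)=(j+1)b_j(t)$. Just before the last jump there are two vacancies and one pile of size two. The arc containing this pile has $m-1$ piles and $m$ particles for some $2\le m\le j$, and the last jump is its first exit. The other arc has $j-m$ piles and is already frozen. The first arc has $j+1$ possible positions, so
\[
db_j(t)=\sum_{m=2}^jb_{j-m}(t)\,e_m(dt),\qquad t>0 .
\]
This says that $\partial_tF=F\,\partial_t\Xi$. At time zero, $b_j(0)=1$ and $c_m\Prob(\tau_m=0)=1/m$, so that $F(z,0)=(1-z)^{-1}=e^{\Xi(z,0)}$. Hence $F=e^\Xi$ at all times, and \eqref{eq:blocks} becomes
\[
\frac dN\binom NK\,\Prob_{N,K}(\cT\le t)=[z^K]\exp\Big(d\sum_{m\ge1}c_m\Prob(\tau_m\le t)z^m\Big).
\]
Letting $t\to\infty$ identifies $Z_d(K)$. Expanding the exponential gives the second claim.
\end{proof}

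Suppose that each part of size $m$ is marked independently with probability $u_m$, and let $\cN$ be the number of marked parts. Its generating function is $\E(1+\theta)^{\cN}=Z_d(K)^{-1}[z^K]\exp(d\sum_mc_m(1+\theta u_m)z^m)$. Therefore, with $Z_d=0$ on the negative integers,
\begin{equation}\label{eq:fact}
\E\big[\cN(\cN-1)\cdots(\cN-k+1)\big]=\sum_{m_1,\dots,m_k\ge1}\frac{Z_d(K-\sum_im_i)}{Z_d(K)}\prod_{i=1}^kd\,c_{m_i}u_{m_i}.
\end{equation}

\subsection{Poisson approximation for $d\gg\sqrt N$}
Define
\[
S_N(t):=d\sum_{m\ge1}c_m4^{-m}e^{-Im}p_m(t).
\]

\begin{prop}\label{prop:poisson}
If $\liminf K/N>0$ and $d^2/N\to\infty$, then
\[
\sup_{t\ge0}\big|\Prob_{N,K}(\cT\le t)-e^{-S_N(t)}\big|\to0 .
\]
\end{prop}

\begin{proof}
Write $Z_d(K-s)/Z_d(K)=4^{-s}e^{-Is}R(s)$, and $N_i=N-2i$. For $s\le K$, the formula $Z_d(k)=\frac d{2k+d}\binom{2k+d}k$ gives
\[
R(s)=\prod_{i=0}^{s-1}\frac{1-d^2/N_i^2}{1-d^2/N^2}\cdot\frac{N_i^2}{(N_i-1)(N_i-2)} .
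\]
Since $N_i\ge3$, the $i$-th factor is at most $\exp\big(C/N_i-d^2(N_i^{-2}-N^{-2})\big)$. For large $N$, this is at most $1$ whenever $N_i\le N/2$. Hence $R\le C$.

Moreover, $I\asymp d^2/N^2$, and $\log R(s)=O(s/N+s^2d^2/N^3)$ for $s=o(N)$. Put $D=\log(d^2/N)$ and $m_+=2D/I$. For each fixed $k$, it follows that $R(s)\to1$ uniformly in $s\le km_+$. Larger parts are negligible, because
\[
d\sum_{m>m_+}c_m4^{-m}e^{-Im}\le Cd\sqrt I\,e^{-2D}\le Ce^{-D}\to0 .
\]
Now let $t_N$ satisfy $S_N(t_N)\to x\in(0,\infty)$, and apply \eqref{eq:fact} with $u_m=p_m(t_N)$. The $k$-th factorial moment of $\cN$ tends to $x^k$, so $\cN$ is asymptotically Poisson. By Theorem \ref{thm:dec}, $\Prob_{N,K}(\cT\le t_N)=\Prob(\cN=0)\to e^{-x}$. Uniformity follows by monotonicity, since $S_N$ decreases continuously to $0$ and $S_N(0)\to\infty$.
\end{proof}

\subsection{The largest part for $d=O(\sqrt N)$}
Let $L$ be the largest part of $\Pi$. The next statement parallels the transition for the largest block in parking and golf models \cite{CL02,Var25}.

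\begin{prop}\label{prop:largest}
If $d/\sqrt N\to\kappa\in(0,\infty)$, then $L/K\Rightarrow J_\kappa$. If $d/\sqrt N\to0$, then $(K-L)/d^2$ is tight.
\end{prop}

\begin{proof}
Let $h_d(j)$ be the probability that a discrete-time simple random walk first hits $d$ at time $j$. The hitting time formula gives $Z_d(k)=2^{2k+d}h_d(2k+d)$.

Suppose that $d/\sqrt N\to\kappa>0$. Let $g_\kappa(u)=\kappa(2\pi u^3)^{-1/2}e^{-\kappa^2/(2u)}{\bf1}_{u>0}$ be the Brownian first passage density. The local limit theorem for stable laws \cite[\S50]{GK} states that $Nh_d(j)-2g_\kappa(j/N)\to0$, uniformly in $j\equiv d\pmod2$. By \eqref{eq:cm} and \eqref{eq:fact}, the $k$-th factorial moment of the number of parts larger than $uK$ tends to
\[
\int_{(u,1)^k}\frac{g_\kappa(1-\sum_iu_i)}{g_\kappa(1)}\prod_{i=1}^k\frac{\kappa\,du_i}{\sqrt{2\pi}\,u_i^{3/2}} .
\]
The first passage process has L\'evy measure $(2\pi u^3)^{-1/2}du$. By the Palm formula, the integral is therefore the $k$-th factorial moment of the number of its jumps larger than $u$, under the conditioning that defines $J_\kappa$. Both counts are bounded by $1/u$, and the first claim follows.

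Suppose that $d/\sqrt N\to0$. Then $h_d(N)\sim d/(2\sqrt\pi K^{3/2})$. For fixed $r$ and large $N$, at most one part is at least $K-rd^2$. Hence \eqref{eq:fact} with $k=1$ gives
\[
\Prob(L\ge K-rd^2)=\sum_{j\le rd^2}d\,c_{K-j}\frac{Z_d(j)}{Z_d(K)}=(1+o(1))\sum_{j\le rd^2}h_d(2j+d).
\]
The last sum is the probability of hitting $d$ by time $d+2rd^2$. It tends to $1$ as $r\to\infty$, uniformly in $d\ge1$.
\end{proof}

\section{The critical ring and optimal stopping}\label{sec:stop}

\subsection{The SSEP with traps}\label{sec:swt}
Consider the FEP under $\Prob_{2n,n}$. Label its particles so that their initial positions are $1\le x_1<\dots<x_n\le2n$, put $x_{n+1}=x_1+2n$, and set
\[
\xi_t(i):=2-\big(x_{i+1}(t)-x_i(t)\big),\qquad i\in\T_n .
\]
Then $\xi$ is the SWT of \cite{EM24}; see also \cite[Appendix A]{BEKL26}. It jumps from $\xi$ to $\xi-\delta_i+\delta_j$ at rate $1$ whenever $i,j$ are neighbors, $\xi(i)=1$ and $\xi(j)\le0$. In this section and the next, a \emph{particle} is a site with $\xi=1$, and a \emph{trap} is a site with $\xi<0$. Since $\sum_i\xi_t(i)=0$, the number of particles is
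\[
P_t:=\sum_i\xi_t^+(i)=\sum_i\xi_t^-(i).
\]
It is non-increasing, and $\tau_n$ is the first time it vanishes. A trap at time $t$ has been a trap throughout $[0,t]$.

We build $\xi$ by stirring. Each edge has a Poisson clock of rate $1$. When it rings, the particles on its endpoints, if any, cross it, and a particle that lands on a trap is removed. Thus each particle, until its removal, follows a random walk that jumps at rate $1$ in each direction. Writing $\Delta$ for the discrete Laplacian, the drift of $\xi_t$ is $\Delta\xi_t^+$.

\subsection{The limiting problem}
We write $\|\cdot\|$ for the supremum norm. Let $\omega(\eps)$ be the diameter, on the circle, of the set $\{f\le\min f+\eps\}$.

\begin{lem}\label{lem:W}
\begin{enumerate}
\item $\E\,\omega(\eps)\le C\sqrt\eps$. In particular, $f$ almost surely has a unique minimizer $a$.
\item $V(s,\cdot)$ is $\|f'\|$-Lipschitz, $V(s,a)=0$, and $0\le V(s,\cdot)\le C\|f'\|e^{-\pi^2s}$.
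\item $W_s$ is non-increasing, $W_0\le4\|f'\|$, and $W=\lim_sW_s>0$ almost surely.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We use a standard perturbation argument. By \eqref{eq:fourier}, $f=\tilde f+Z\cos(2\pi\,\cdot)$, where $Z$ has a bounded density and is independent of $\tilde f$. The function $\mu(z)=\min_x(\tilde f(x)+z\cos2\pi x)$ is concave and $1$-Lipschitz. Let $x,x'\in\{f\le\min f+\eps\}$ and $\delta>0$. Testing $\mu(Z+\delta)$ at $x$ and $\mu(Z-\delta)$ at $x'$ gives
\[
\delta(\cos2\pi x'-\cos2\pi x)\le2\eps+\big[2\mu(Z)-\mu(Z+\delta)-\mu(Z-\delta)\big].
\]
As a function of $Z$, the bracket is nonnegative and has Lebesgue integral at most $2\delta^2$. Taking $\delta=\sqrt\eps$, we find that the oscillation of $\cos(2\pi\,\cdot)$ on the set has expectation at most $C\sqrt\eps$. The same holds for the sine, and (1) follows.

(2) Translate so that $a=0$, and subtract $\min f$ from $f$. The first two claims are immediate from \eqref{eq:V}. Stop if $x+Y$ leaves $(0,1)$ before time $r$, and otherwise continue with a nearly optimal rule. This yields
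\begin{equation}\label{eq:dpp}
V(s+r,x)\le E\big[V(s,x+Y_r);\ x+Y\text{ stays in }(0,1)\text{ during }[0,r]\big].
\end{equation}
With $s=0$, we obtain the exponential bound.

(3) Integrating \eqref{eq:dpp} against $\sin\pi x$ gives $W_{s+r}\le W_s$. The bound on $W_0$ follows from $\osc f\le\|f'\|/2$.

By (1) and the Borel--Cantelli lemma along $\eps=2^{-k}$, almost surely $\sup_\eps\eps^{-1/3}\omega(\eps)<\infty$. Hence $f(x)\ge c_f\min(x,1-x)^3$ on $[0,1]$, for a random $c_f>0$. Put $\gamma=1.1\pi$ and
\[
\psi(s,x):=e^{-\pi^2s}\sin\pi x+e^{-\gamma^2s}\cos\big(\gamma(x-\tfrac12)\big).
\]
This function solves the heat equation and is at most $2e^{-\pi^2s}$. The cosine is negative at $x=0$ and $x=1$. Therefore $\psi(s,x)>0$ forces $\min(x,1-x)\ge ce^{-0.21\pi^2s}$, and then $f(x)\ge c_fc^3e^{-\pi^2s}$. Consequently there is a random $\delta>0$ such that $\delta\psi\le f$ on $[0,\infty)\times[0,1]$.

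Given a stopping time $\sigma\le s$, let $\sigma'$ be the minimum of $\sigma$ and the exit time of $x+Y$ from $(0,1)$. Since $f\ge0=f(0)$,
\[
Ef(x+Y_\sigma)\ge Ef(x+Y_{\sigma'})\ge\delta E\psi(s-\sigma',x+Y_{\sigma'})=\delta\psi(s,x).
\]
Thus $V\ge\delta\psi$, and $W\ge2\pi\delta>0$.
\end{proof}

\subsection{A quantitative scaling limit}
Let $\mathsf g$ be the function on $\T_n$ with mean zero and $-\Delta\mathsf g=\delta_0-1/n$. Its increments are bounded by $1/2$. Define
\[
v_t:=\mathsf g*\xi_t-\frac1n\int_0^tP_r\,dr,\qquad w_t:=\int_0^t\xi_r^+\,dr,\qquad M_t:=v_t-v_0+w_t .
\]
Then $-\Delta v_t=\xi_t$, and $w_t$ vanishes at the traps of $\xi_t$. The drift of $v_t$ is $\mathsf g*\Delta\xi_t^+-P_t/n=-\xi_t^+$. So each $M_t(x)$ is a martingale, with jumps bounded by $1/2$ and predictable quadratic variation at most $\int_0^tP_r\,dr$. Set
\[
s_1:=\frac{\log n}{10\pi^2},\qquad t_1:=n^2s_1,\qquad\text{so that}\quad e^{-\pi^2s_1}=n^{-1/10}.
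\]
We call an event \emph{overwhelming} if its complement has probability $O(n^{-k})$ for every $k$.

\begin{prop}\label{prop:hydro}
One can couple $B$ with the initial configuration, independently of the clocks, so that the following event $\Omega_n$ is overwhelming: $\|f'\|\le\log n$, and for all $s\le s_1$ and $x\in\T_n$,
\begin{gather}
|n^{-3/2}v_0(x)-f(x/n)|\le n^{-1/5},\label{eq:init}\\
|M_{n^2s}(x)|\le n^{13/10},\label{eq:noise}\\
|n^{-3/2}v_{n^2s}(x)-f(a)-V(s,x/n)|\le n^{-1/6}.\label{eq:hydro}
\end{gather}
\end{prop}

\begin{proof}
\emph{Initial condition.} Let $\mathsf S_k=\sum_{j\le k}(2\eta_0(j)-1)$, a uniform $\pm1$ bridge of length $2n$. By \cite[Theorem 1.4]{Cha12}, it can be coupled with $B$ so that
\[
\E\exp\Big(c\max_k\big|\mathsf S_k-\sqrt{2n}\,B(k/2n)\big|\Big)\le n^C .
\]
So the following event is overwhelming: this maximum is at most $\log^2n$, $\|B\|\le\frac14\log n$, and $|B(u)-B(u')|\le n^{-1/4}\log^2n$ whenever $|u-u'|\le n^{-1/2}\log n$. On this event, $\|f'\|\le\log n$. Since $\mathsf S_{x_i}=2i-x_i$, we also have, for $0\le i<n$,
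\[
\sum_{j=1}^i\xi_0(j)=\mathsf S_{x_{i+1}}-\mathsf S_{x_1}=\sqrt{2n}\,B(i/n)-\mathsf S_{x_1}+O(n^{1/4}\log^2n).
\]
The left side equals $v_0(i)-v_0(i+1)$ up to an additive constant. Both $v_0$ and $f$ are periodic with mean zero, so summation gives \eqref{eq:init}.

\emph{The martingale.} If $P_t>0$, then $v_t$ is not constant, so it has a minimizer $z$ with $\Delta v_t(z)>0$. This site is a trap, so $w_t(z)=0$ and, for every $x$,
\[
w_t(x)=w_t(x)-w_t(z)\le\osc v_0+2\|M_t\| .
\]
Summing over $x$, we obtain for all $t$
\begin{equation}\label{eq:boot}
\int_0^tP_r\,dr\le n\Big(\osc v_0+2\sup_{r\le t}\|M_r\|\Big).
\end{equation}
Stop the process when the left side reaches $n^{2.55}$. By Bernstein's inequality for martingales with bounded jumps, $\|M\|$ exceeds $n^{1.3}$ before then with probability at most $2n\exp(-cn^{0.05})$. If it does not, \eqref{eq:init} bounds the right side of \eqref{eq:boot} by $Cn^{2.5}\log n$, so the process is never stopped. This proves \eqref{eq:noise}.

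\emph{Discrete optimal stopping.} Fix a realization on which the preceding bounds hold, and put
\[
Q_t:=\int_0^t\Delta e^{(t-r)\Delta}M_r\,dr,\qquad u_t:=v_0-w_t-Q_t=v_t-M_t-Q_t .
\]
By Lemma \ref{lem:rw}(3), $\|Q_t\|\le Cn^{1.3}\log n$ for $t\le t_1$. The function $u$ is Lipschitz in time. Since $\partial_tQ=\Delta Q+\Delta M$, it satisfies $\partial_tu=\Delta u-\xi^-$ for almost every $t$. Let $X$ be an auxiliary random walk with generator $\Delta$, started at $x$. For any stopping time $\sigma\le t$ of $X$, Dynkin's formula gives
\[
u_t(x)=E\Big[u_{t-\sigma}(X_\sigma)-\int_0^\sigma\xi^-_{t-r}(X_r)\,dr\Big].
\]
As $w\ge0$, the right side is at most $Ev_0(X_\sigma)+\sup_{r\le t}\|Q_r\|$. For $\sigma=\inf\{r:w_{t-r}(X_r)=0\}\le t$, the integral vanishes, and the right side is at least $Ev_0(X_\sigma)-\sup_{r\le t}\|Q_r\|$. Hence, for $t\le t_1$,
\begin{equation}\label{eq:disc}
\Big|v_t(x)-\inf_{\sigma\le t}Ev_0(X_\sigma)\Big|\le Cn^{1.3}\log n .
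\end{equation}

\emph{Passage to Brownian motion.} By \eqref{eq:init} and \eqref{eq:disc}, it remains to compare the stopping problems with cost $f$ and horizon $s\le s_1$, for $Y$ and for the rescaled walk $r\mapsto X_{n^2r}/n$. Let $k=\lceil\sqrt n\rceil$ and $\delta=s/k$. Restricting stopping times to multiples of $\delta$ changes each value by at most $\|f'\|\sqrt{2\delta}$.

The restricted values are obtained from $f$ by $k$ iterations of $\phi\mapsto\min(f,\mathsf K\phi)$, where $\mathsf K$ is the respective transition operator at time $\delta$. These maps preserve $\|f'\|$-Lipschitz functions and do not increase the supremum distance. By the $L^1$ Berry--Esseen bound, the increments of the two processes over time $\delta$ are at Wasserstein distance at most $C/n$. So the two restricted values differ by at most $Ck\|f'\|/n$. All the errors add up to $O(n^{-1/5}\log n)$, which proves \eqref{eq:hydro}.
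\end{proof}

We now describe the configuration at time $t_1$. Put
\[
a_n:=\lfloor na\rfloor,\qquad\ell:=\lceil2n^{39/40}\rceil,\qquad\eps_n:=n^{-1/40}\log^2n,\qquad\varphi(x):=\Big|\sin\frac{\pi(x-a_n)}n\Big| .
\]
Let $\mathcal E_n$ be the event $\{\omega(n^{-1/10}\log^2n)\le n^{-1/40}\}$. By Lemma \ref{lem:W}(1), $\Prob(\mathcal E_n^c)\le C\eps_n$.

\begin{lem}\label{lem:t1}
On $\Omega_n$, we have $P_{t_1}\le Cn^{2/5}\log n$. On $\Omega_n\cap\mathcal E_n$, all traps of $\xi_{t_1}$ lie in $[a_n-\ell,a_n+\ell]$, and
\begin{equation}\label{eq:mode}
\frac4\pi\sum_x\varphi(x)\,\xi_{t_1}^+(x)=n^{2/5}\big(W_{s_1}+O(\eps_n)\big).
\end{equation}
\end{lem}

\begin{proof}
By Lemma \ref{lem:W}(2), $V(s,\cdot)\le Cn^{-1/10}\log n$ for $s\in[s_1-1,s_1]$. Since $P_t$ is non-increasing, \eqref{eq:noise} and \eqref{eq:hydro} give
\[
P_{t_1}\le n^{-2}\sum_x(w_{t_1}-w_{t_1-n^2})(x)\le n^{-1}\big(\|v_{t_1-n^2}-v_{t_1}\|+2n^{1.3}\big)\le Cn^{2/5}\log n .
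\]
At a trap $x$ we have $v_0(x)=v_{t_1}(x)-M_{t_1}(x)$, and therefore $f(x/n)-f(a)\le Cn^{-1/10}\log n$. On $\mathcal E_n$, this places $x$ within distance $\ell$ of $a_n$.

Finally, $\varphi(a_n)=0$ and $\Delta\varphi=-\lambda_n\varphi$ away from $a_n$. Summation by parts and \eqref{eq:hydro} give
\[
\sum_x\varphi(x)\xi_{t_1}(x)=\lambda_n\sum_x\varphi(x)\big(v_{t_1}(x)-v_{t_1}(a_n)\big)=\frac\pi4n^{2/5}W_{s_1}+O(n^{1/3}).
\]
Since $\sum_x\varphi(x)\xi^-_{t_1}(x)\le\pi\ell P_{t_1}/n$, this implies \eqref{eq:mode}.
\end{proof}

\section{Proof of Theorem \ref{thm:crit}}\label{sec:crit}

Write $\lambda=\lambda_n$, $y=\sqrt n\,e^{-\lambda t}$ and $t_2=n^2\log n$. By concavity, $H(y)\ge H(1)\min(y,1)$.

\subsection{Times up to $2t_2$}\label{sec:mid}
Assume first that $t\le2t_2$ and $y\le\log n$, and put $r=t-t_1$. For large $n$, we have
\[
t_1\le r\le2t_2,\qquad y=(1+O(1/n))\,n^{2/5}e^{-\lambda r}.
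\]
Let $\cF$ be generated by $B$, $\eta_0$ and the clocks up to time $t_1$. If $|m-n|\le2\ell$, then $\lambda_mr=\lambda r+O(\eps_n/\log n)$. By Lemma \ref{lem:rw}(1), the probability that a walk started at $x$ stays in $(0,m)$ for a time $r$ is then
\begin{equation}\label{eq:q}
e^{-\lambda r}\Big(\frac4\pi\sin\frac{\pi x}m+O(\eps_n/\log n)\Big).
\end{equation}

We first work on $\Omega_n\cap\mathcal E_n$, conditionally on $\cF$. The interval $\mathbb J=(a_n+\ell,a_n+n-\ell)$ contains no trap from time $t_1$ on. Let $\cN$ count the particles that stay in $\mathbb J$ throughout $[t_1,t]$. Then $\cN\le P_t$, and $\cN$ is the number of survivors in a symmetric exclusion process absorbed at the ends of $\mathbb J$.

Conversely, a particle that is alive at time $t$ has avoided, during $[t_1,t]$, a site of $[a_n-\ell,a_n+\ell]$, namely any trap of $\xi_t$. Lift its path to $\mathbb Z$. If it started in $\mathbb J$, it stayed in $(a_n-\ell,a_n+n+\ell)$. If it started in $[a_n-\ell,a_n+\ell]$, it stayed either in this interval or in $(a_n-n-\ell,a_n+\ell)$.

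Consider a particle located at $x$ at time $t_1$. By \eqref{eq:q}, its probability of being counted in $\cN$ and its probability of being alive at time $t$ are both $e^{-\lambda r}(\frac4\pi\varphi(x)+O(\eps_n/\log n))$. Summing over the particles and using Lemma \ref{lem:t1},
\[
\E[\cN\mid\cF]=y\big(W_{s_1}+O(\eps_n)\big),\qquad\E[P_t-\cN\mid\cF]\le Cy\eps_n .
\]
By Lemma \ref{lem:ssep}(2), $\Prob(\cN=0\mid\cF)$ differs from $\exp(-\E[\cN\mid\cF])$ by at most $Cy^2n^{-2/5}\log^2n$. Hence
\begin{equation}\label{eq:good}
\big|\Prob(\tau_n>t\mid\cF)-(1-e^{-yW_{s_1}})\big|\le Cy\eps_n\qquad\text{on }\Omega_n\cap\mathcal E_n .
\end{equation}

On $\Omega_n\setminus\mathcal E_n$, a cruder bound suffices. A surviving particle has avoided some site of the ring. Its lifted path therefore stays in one of $O(\log n)$ intervals of length $m=n+\lceil n/\log n\rceil$, determined by its starting point. For this length, $\lambda_mr\ge\lambda r-C$. So
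\[
\Prob(\tau_n>t\mid\cF)\le CP_{t_1}e^{-\lambda r}\log n\le Cy\log^2n .
\]
We also have $1-e^{-yW_{s_1}}\le4y\log n$ on $\Omega_n$. Finally, $\Prob(\Omega_n^c)=O(y\eps_n)$, because $y\ge n^{-2\pi^2}$. Together with \eqref{eq:good}, these bounds give
\[
p_n(t)=\E\big[1-e^{-yW_{s_1}}\big]+O(y\eps_n\log^2n).
\]
The error is $o(\min(y,1))$, since $y\le\log n$. So is the cost of replacing $W_{s_1}$ by $W$, by dominated convergence and the inequalities
\[
0\le e^{-yW}-e^{-yW_{s_1}}\le\min\Big(y(W_{s_1}-W),\ \frac{W_{s_1}-W}W,\ 1\Big).
\]
Thus $p_n(t)=(1+o(1))H(y)$ uniformly in this range.

If $y>\log n$, monotonicity shows that $p_n(t)$ and $H(y)$ both lie between $(1+o(1))H(\log n)$ and $1$. As $H(\log n)\to1$, the estimate holds for all $t\le2t_2$.

\subsection{Later times}
Let $\sigma$ be the first time at which $P_t\le1$. If $\sigma>r$, then two particles have avoided a common site up to time $r$. A union bound over this site, with Lemmas \ref{lem:rw}(1) and \ref{lem:ssep}(1), gives
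\begin{equation}\label{eq:two}
\Prob(\sigma>r)\le Cn^3e^{-2\lambda r},\qquad r\ge0 .
\end{equation}
After time $\sigma$ there is at most one particle and one trap, and the particle is a walk absorbed at the ends of an interval of length $n$. Hence, for $t\ge t_2$,
\[
\Prob(\tau_n>t,\ \sigma>t_2)\le Ce^{-\lambda t}\,\E[e^{\lambda\sigma};\sigma>t_2]\le Cn^3e^{-\lambda t_2}e^{-\lambda t}=o(y).
\]
For $r\ge t_2$, Lemma \ref{lem:rw}(1) shows that this walk survives for a time $r$ with probability $(1+o(1))\frac4\pi\sin(\pi x/n)e^{-\lambda r}$, uniformly in $r$ and in its starting point $0<x<n$. By the Markov property at time $t_2$, uniformly in $t\ge2t_2$,
\[
\Prob(\tau_n>t,\ \sigma\le t_2)=(1+o(1))\,e^{-\lambda(t-2t_2)}\,\Prob(\tau_n>2t_2,\ \sigma\le t_2).
\]
By Section \ref{sec:mid}, the last probability is $(A+o(1))\sqrt n\,e^{-2\lambda t_2}$. Therefore $p_n(t)=(A+o(1))y=(1+o(1))H(y)$.

This proves the first claim of the theorem. The convergence in law follows from $1-H(e^{-x})=\Prob(\log W+\cG\le x)$. The bound $p_n(t)\le Cy$ follows from $H(y)\le Ay$ for large $n$. For the finitely many remaining $n$, it follows from $p_n(t)\le Ce^{-\lambda t}\E e^{\lambda\sigma}$ and \eqref{eq:two}.\qed

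\section{Proof of Theorems \ref{thm:sub} and \ref{thm:near}}\label{sec:main}

When $d\gg\sqrt N$, Proposition \ref{prop:poisson} reduces the problem to evaluating $S_N(t)$. In each case we will have a scale $m_0$ with $c\log N\le m_0\le N$ and $t/m_0^2\asymp\log N$.

Fix a small $\eps>0$. Since $\lambda_m\ge4/m^2$, the upper bound in Theorem \ref{thm:crit} shows that the terms $m<\eps m_0$ contribute at most $CN\log N\,e^{-4t/(\eps m_0)^2}=o(1)$. For the other terms, $\lambda_mt=\pi^2t/m^2+o(1)$ uniformly. By \eqref{eq:cm}, Theorem \ref{thm:crit} and the concavity of $H$,
\begin{equation}\label{eq:S}
S_N(t)=(1+o(1))\frac d{2\sqrt\pi}\sum_{m\ge\eps m_0}m^{-3/2}e^{-Im}H(y_m)+o(1),\qquad y_m:=\sqrt m\,e^{-\pi^2t/m^2}.
\end{equation}

\subsection{Fixed density and $\alpha\le1/4$}
We treat together case (1) of Theorem \ref{thm:near} and the case $K/N\to\rho\in(0,1/2)$, for which we set $\alpha=0$. In both,
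\[
\log d=(1-\alpha)\log N+O(1),\qquad\log(1/I)=2\alpha\log N+O(1).
\]
Fix $x\in\mathbb R$ and put
\[
\Lambda:=\log d-\frac12\log\log d+\log\frac{A_\alpha}2+x,\qquad t:=\frac{4\Lambda^3}{27\pi^2I^2},\qquad m_0:=\frac{2\Lambda}{3I}.
\]
With $u=m/m_0$, the summand in \eqref{eq:S} equals
\[
\frac1m\exp\Big(-\Lambda\,\frac{2u+u^{-2}}3\Big)\cdot\frac{H(y_m)}{y_m}.
\]
The function $(2u+u^{-2})/3$ is convex, and equals $1+(u-1)^2+O(|u-1|^3)$ near $u=1$. Let $\zeta=\sqrt\Lambda(u-1)$, whose mesh $\sqrt\Lambda/m_0$ tends to zero. By Laplace's method, the sum without the factor $H(y_m)/y_m$ is asymptotic to $\sqrt{\pi/\Lambda}\,e^{-\Lambda}$, and under its normalized weights $\zeta$ converges to a centered Gaussian. For bounded $\zeta$,
\[
\log y_m=\frac{4\alpha-1}3\log N+\frac23\zeta\sqrt\Lambda+O(\log\log N).
\]
The ratio $H(y)/y$ is bounded by $A$, and tends to $A$ as $y\to0$ and to $0$ as $y\to\infty$. So $H(y_m)/y_m$ tends to $A$ if $\alpha<1/4$, and to $A{\bf1}_{\zeta<0}$ for $\zeta\neq0$ if $\alpha=1/4$. Its weighted average tends to $A_\alpha$ in both cases. Hence
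\[
S_N(t)=(1+o(1))\frac{A_\alpha}2\,d\,\Lambda^{-1/2}e^{-\Lambda}+o(1)\to e^{-x},
\]
and $\Prob_{N,K}(\cT\le t)\to\exp(-e^{-x})$. This proves Theorem \ref{thm:near}(1).

\begin{proof}[Proof of Theorem \ref{thm:sub}]
Given the number $K$ of particles, $\Prob_{\nu_\rho}$ is $\Prob_{N,K}$, and $|K-\rho N|\le N^{2/3}$ with probability tending to one. The convergence just proved holds along every sequence of such $K$, hence uniformly over them. For these $K$, we have $-\log(1-d^2/N^2)=-\log(4\rho(1-\rho))+O(N^{-1/3})$ and $\log d=\log N+\log(1-2\rho)+o(1)$. The theorem follows.
\end{proof}

\subsection{The case $1/4<\alpha<1/2$}
Put $\mathsf c=\Gamma(1-\beta)\E[W^\beta]/(2\sqrt\pi)$, fix $x\in\mathbb R$, and define $m_0$ and $t$ by
\[
Im_0=D-\frac32\log D+\log\mathsf c+x,\qquad t=\frac{m_0^2\log m_0}{2\pi^2}.
\]
Then $y_{m_0}=1$ and $Im_0/\log m_0\to\beta$. We use the variable $z=I(m-m_0)$, whose mesh $I$ tends to zero. Locally uniformly in $z$, we have $m/m_0\to1$ and $y_m\to e^{z/\beta}$.

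To dominate the sum in \eqref{eq:S}, use $H\le1$ for $z\ge0$ and $H(y)\le Ay$ for $z<0$. The function $m\mapsto\log(m^{-3/2}y_m)=-\log m-\pi^2t/m^2$ is concave on $(0,m_0]$, with slope $(\log m_0-1)/m_0$ at $m_0$. For any fixed $\beta'\in(\beta,1)$ and large $N$, it follows that $m^{-3/2}y_m\le m_0^{-3/2}e^{z/\beta'}$ for $z<0$. Dominated convergence now gives
\[
S_N(t)=(1+o(1))\frac{d\,m_0^{-3/2}e^{-Im_0}}{2\sqrt\pi\,I}\int_{\mathbb R}e^{-z}H(e^{z/\beta})\,dz+o(1).
\]
The integral equals $\beta\int_0^\infty y^{-\beta-1}H(y)\,dy=\Gamma(1-\beta)\E[W^\beta]$. Moreover, $d\,m_0^{-3/2}/I\sim e^DD^{-3/2}$. Hence $S_N(t)\to e^{-x}$. Since $\{\cT\le t\}=\{\mathcal M\le m_0\}$, this proves Theorem \ref{thm:near}(2).

\subsection{The case $\alpha\ge1/2$}
We use Theorem \ref{thm:dec} and condition on $\Pi$. By Proposition \ref{prop:largest}, $K/L$ is tight. By Theorem \ref{thm:crit}, the variable $\tau_L$ attached to a largest part satisfies $2\pi^2\tau_L/(L^2\log L)\to1$ in probability.

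Let $\alpha=1/2$, fix $\eps>0$, and set $t=(1+\eps)L^2\log L/(2\pi^2)$. The sequence $m\lambda_m$ is non-increasing, and $\lambda_Lt\ge1$ for large $L$. So for $m\le L$,
\[
e^{-\lambda_mt}\le e^{-\lambda_Lt}e^{-(L/m-1)}\le\frac mL\,e^{-\lambda_Lt}.
\]
Summing over the parts of $\Pi$, we get $\sum p_m(t)\le C(K/L)\sqrt L\,e^{-\lambda_Lt}$, which tends to $0$ in probability. Hence $2\pi^2\cT/(L^2\log L)\to1$ in probability. As $d/\sqrt N\to2$, we have $2L/N\Rightarrow J_2$, and Theorem \ref{thm:near}(3) follows.

Let $\alpha>1/2$. By Proposition \ref{prop:largest}, $N^{2\alpha-1}(2L/N-1)$ is tight. In particular, with probability tending to one, all other parts are at most $K/10$. At time $t=N^2\log N/(16\pi^2)$, they satisfy $\sum p_m(t)\le CK^{3/2}e^{-1600t/N^2}\to0$. Thus the maximum in Theorem \ref{thm:dec} is $\tau_L$ with probability tending to one. Finally, in probability,
\[
\lambda_L=\frac{4\pi^2}{N^2}\big(1+o(1/\log N)\big),\qquad\log L=\log\frac N2+o(1).
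\]
Theorem \ref{thm:near}(4) therefore follows from Theorem \ref{thm:crit}.\qed

\appendix

\section{Estimates for absorbed random walks}

Let $m\ge2$. Consider the walk that jumps at rate $1$ in each direction and is killed at $0$ and $m$. Let $k_r(x,x')$ be its transition kernel and $q_r(x)$ its probability of surviving until time $r$, with $q_r(0)=q_r(m)=0$. Put
\[
\theta(r):=e^{-\lambda_mr}\big((1+r)^{-1/2}+m^{-1}\big).
\]

\begin{lem}\label{lem:rw}
\begin{enumerate}
\item We have $q_r(x)\le Ce^{-\lambda_mr}$ for all $r$. For $r\ge m^2$,
\[
q_r(x)=e^{-\lambda_mr}\Big(\frac4\pi\sin\frac{\pi x}m+O\big(m^{-2}+e^{-\lambda_mr}\big)\Big).
\]
\item We have $k_r(x,x')\le C\theta(r)$ and $\sum_{x=0}^{m-1}(q_r(x+1)-q_r(x))^2\le C\theta(2r)$.
\item On any ring, $\|\Delta e^{r\Delta}\phi\|\le C\|\phi\|/(1+r)$ for every function $\phi$.
\end{enumerate}
\end{lem}

\begin{proof}
The eigenfunctions $\sin(j\pi x/m)$, $1\le j<m$, have eigenvalues $\mu_j=4\sin^2(j\pi/2m)$, with $\mu_1=\lambda_m$, and
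\[
q_r(x)=\sum_{j\text{ odd}}\frac2m\cot\frac{j\pi}{2m}\,\sin\frac{j\pi x}m\,e^{-\mu_jr}.
\]
For $j\ge3$ we have $\mu_j\ge(2+cj^2)\mu_1$. This gives (1), the first bound being trivial for $r\le m^2$. The two quantities in (2) are at most $\frac2m\sum_je^{-\mu_jr}$ and $\frac8m\sum_je^{-2\mu_jr}$, respectively. We conclude using $\mu_j-\mu_1\ge c(j^2-1)/m^2$.

For (3), the heat kernel on $\mathbb Z$ is unimodal, so its gradient at time $r/2$ has $\ell^1$ norm at most $C(1+r)^{-1/2}$. The kernel of $\Delta e^{r\Delta}$ is a convolution of two such gradients, and projecting on a ring does not increase its $\ell^1$ norm.
\end{proof}

The next lemma rests on the classical comparison between symmetric exclusion and independent walks \cite[Chapter VIII, \S1]{Lig85}.

\begin{lem}\label{lem:ssep}
Consider the symmetric exclusion process on $\{1,\dots,m-1\}$ in which particles are removed upon jumping to $0$ or $m$. Start it with $p$ particles at deterministic positions, and let $\cN_r$ be the number of particles at time $r$.
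\begin{enumerate}
\item $\E[\cN_r(\cN_r-1)]\le(\E\cN_r)^2$.
\item If $m^2\le r\le3m^2\log m$, then $|\Prob(\cN_r=0)-e^{-\E\cN_r}|\le Cp\,e^{-2\lambda_mr}\log m$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\zeta_s$ be the configuration and $z_1,\dots,z_p$ the initial positions. Then $u_s(x):=\E\zeta_s(x)=\sum_ik_s(z_i,x)$ and $\E\cN_r=\sum_iq_r(z_i)$. For $x\ne x'$, the covariance of $\zeta_s(x)$ and $\zeta_s(x')$ vanishes at $s=0$. It solves the evolution equation of two absorbed exclusion particles, with the source term $-{\bf1}_{|x-x'|=1}(u_s(x)-u_s(x'))^2$. It is therefore nonpositive, which proves (1).

For (2), let $G_s=\prod_{x:\zeta_s(x)=1}(1-q_{r-s}(x))$, so that $G_r={\bf1}_{\cN_r=0}$. For independent walks, $G$ would be a martingale. Suppressing the jumps between adjacent particles produces the drift
\[
-\sum_x\zeta_s(x)\zeta_s(x+1)\big(q_{r-s}(x+1)-q_{r-s}(x)\big)^2\prod_{\substack{x'\ne x,x+1\\\zeta_s(x')=1}}(1-q_{r-s}(x')).
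\]
By the negative correlations and Lemma \ref{lem:rw}(2),
\[
0\le G_0-\Prob(\cN_r=0)\le Cp^2\int_0^r\theta(s)^2\,\theta(2(r-s))\,ds\le Cp^2e^{-2\lambda_mr}\frac{\log m}m .
\]
In addition, $|G_0-e^{-\E\cN_r}|\le\sum_iq_r(z_i)^2\le Cp\,e^{-2\lambda_mr}$. Since $p\le m$, the claim follows.
\end{proof}

\end{document}
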